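\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{$k$-Parallelisms in Finite Projective Spaces\\ of Dimension Linear in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When can the $k$-subspaces of PG($n,q$) be partitioned into $k$-spreads?
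It is necessary that $n+1=m(k+1)$ for an integer $m$. We prove that for every
$m\geq 3$ such a $k$-parallelism exists over every finite field, once $k$ is large
enough in terms of $m$. In particular, PG($3k+2,q$) has a $k$-parallelism for all $q$
and all $k$ above an absolute constant. We also obtain parallelisms in the complement
of a subspace.
\end{abstract}

\section{Introduction}

A \emph{$k$-spread} of PG($n,q$) is a partition of the points into $k$-subspaces.
It exists exactly when $k+1$ divides $n+1$. A \emph{$k$-parallelism} is a partition
of all the $k$-subspaces into $k$-spreads. For subsets of a finite set, Baranyai~\cite{Bar}
proved that the divisibility condition suffices for the analogous partition.

For subspaces, most of what is known concerns lines. There are 1-parallelisms
in PG($3,q$)~\cite{Den}, in PG($2^i-1,q$)~\cite{Beu}, and in PG($n,q$) for all odd $n$
when $q=2$~\cite{Bak} or $q\in\{3,4,8,16\}$~\cite{XF}. To our knowledge, the only
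examples in the literature with $1<k<n$ are 2-parallelisms of PG($5,2$)~\cite{Sar,TZ}.

Etzion~\cite{Etz} therefore asked how many pairwise disjoint $k$-spreads PG($n,q$) can have.
The answer is at most the Gaussian coefficient ${n\brack k}_q$, with equality exactly
when there is a $k$-parallelism. He constructed two disjoint $k$-spreads for every $q$,
and $2^{k+1}-1$ for $q=2$. The problem which he ranked as the hardest was to find an
infinite family of $k$-parallelisms with $k>1$. Zhang and Zhou~\cite{ZZ} raised the lower
bound to $\frac{q^{k+1}-1}{q^{n+1}-1}{n\brack k}_q$. Keevash, Sah, and Sawhney~\cite{KSS}
proved that subspace designs exist when $n$ is large in terms of $q$ and the block
dimension, and they posed the existence of partitions of Baranyai type as a problem.
We will prove the following.

\begin{theorem}
\label{thm:main}
For every $m\geq3$ there is a number $k_0(m)$ such that, for every $k\geq k_0(m)$ and
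every prime power $q$, there is a $k$-parallelism in PG($m(k+1)-1,q$).
\end{theorem}

Thus the upper bound is attained, for large $k$, at every fixed ratio $(n+1)/(k+1)$ except
possibly~2. We do not settle the ratio 2, and we do not optimize $k_0(m)$.

In this range a $k$-subspace contains a fixed power of the number of points, so a
spread cannot be built by choosing its members one at a time. We work instead with the
orbits of the linear group of a Desarguesian spread. A free orbit splits into lifted
rank-metric codes, and the codes which cover the same points are interchangeable. This
allows us to finish the construction with Hall's theorem. The orbits which are not free are
first covered by a signed combination of trades, and the signs are then removed.

The use of lifted rank-metric codes as parallel classes comes from~\cite{ES,Etz}.
The plan of finding a short signed solution and removing its multiplicities by random
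exchanges follows~\cite{Kee,KSS}, and our sets with two decompositions are modelled on the
transformers of~\cite{BKLO}. The congruence in Lemma~\ref{lem:euler} is proved by the
method of Brown~\cite{Bro} and Quillen~\cite{Qui}.

The paper is organized in the following way. Section~\ref{sec:prelim} fixes the notation.
In Section~\ref{sec:free} we partition dense unions of free orbits into spreads.
In Section~\ref{sec:signed} we give the signed construction for the remaining orbits.
In Section~\ref{sec:absorb} we remove the signs and prove Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} lists some problems.

\section{Subspaces, classes, and orbits}
\label{sec:prelim}

From now on all dimensions are vector space dimensions over $\F_q$. Fix $m\geq3$, let $n=mk$,
and let $k$ be large. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$,
and never on $q$. Let $p$ be the characteristic, and put
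$$Q=q^k,\qquad K=\F_Q,\qquad V=K^m,\qquad \theta=\frac{Q-1}{q-1},\qquad s=\frac{Q^m-1}{Q-1}.$$
Let $\cG=\cG_q(n,k)$ be the set of $k$-dimensional subspaces of $V$, called \emph{$k$-spaces}.
A $k$-space has $\theta$ points, and a spread has $s$ members. Two subspaces are
\emph{disjoint} if they meet in $0$. A family of $k$-spaces is \emph{resolvable} if it can be
partitioned into spreads. We have to show that $\cG$ is resolvable.

A quantity is \emph{polynomial} if it is at most $Q^{O(1)}$, and \emph{negligible} if it is at most
$q^{-\Omega(k^2)}$. A polynomial multiple of a negligible quantity is negligible. A subset
of a finite set is \emph{sparse} if its density is negligible.

A spread of a subspace is \emph{Desarguesian} if it consists of the one-dimensional
$K$-subspaces for some $K$-structure on that subspace. Unless we say otherwise,
$K$-subspaces refer to the given structure on $V$. Let $\dD$ be its spread, and let $\dD_U$ be the part
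of $\dD$ inside a $K$-subspace $U$. A $k$-space is \emph{scattered} with respect to a spread if it meets each member
in at most one point~\cite{BL}. For example, $\{(x,x^q):x\in K\}$ is scattered in $K^2$.

Let $A\subset B$ be subspaces with $\dim B/A=k$. A \emph{class} of $(A,B)$ is a partition of
$B\setminus A$ into $k$-spaces. Suppose that $\dim A\geq k$, give $A$ the structure of a field, and let
$\varphi:B/A\to A$ be linear and injective. For every complement $W$ of $A$ in $B$, the spaces
$(1+\lambda\varphi)W$, $\lambda\in A$, form a class. These classes are the lifted cosets
of a maximum rank distance code, and they partition the complements of $A$.

Let $G=\GL_m(K)$ and $\bar G=G/\F_q^*$. These groups have polynomial order. An \emph{orbit} is
an orbit of $G$, and an orbit in $\cG$ is \emph{free} if it has size $|\bar G|$.
We will use the bounds $q^{j(d-j)}\leq{d\brack j}_q\leq4q^{j(d-j)}$.

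\begin{lemma}
\label{lem:count}
Let $X$ be a uniformly random $e$-dimensional subspace of a space in which $R$ and $R'$ have
codimension at least $e$. Then $X$ is disjoint from $R$ with probability at least $1/4$, and
from both $R$ and $R'$ with probability at least $1/16$. Also,
$\Pr(\dim X\cap R\geq j)\leq4q^{-j^2}$.
\end{lemma}
\begin{proof}
Choosing a basis of $X$ one vector at a time gives the lower bounds $\prod_{i\geq1}(1-q^{-i})>1/4$
and its square. Each of the ${e\brack j}_q$ subspaces of dimension $j$ in $X$ lies in $R$ with
probability at most $q^{-je}$.
\end{proof}

\begin{lemma}
\label{lem:fixed}
If $\gamma\in\GL(V)$ and $\rank(\gamma-c)\geq k/2$ for all $c\in\F_q$, then the $k$-spaces fixed by
$\gamma$ form a sparse set. In particular, the union of the orbits which are not free is sparse.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor k/8\rfloor$, choose $x_1,\ldots,x_k\in V$ uniformly and independently, and let $S_i$
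be spanned by $x_j,\gamma x_j$, $j\leq i$. We have $\dim S_i=\dim S_{i-1}+2$ unless $x_i$ or some
$(\gamma-c)x_i$ lies in $S_{i-1}$. This has conditional probability at most $(q+1)q^{-k/4}$.
Hence $\dim S_\ell\geq3\ell/2$, except with negligible probability. Now condition on the $x_i$
being linearly independent, which has probability at least $1/2$. Their span is a uniform
$k$-space, and it contains $S_\ell$ if it is fixed by $\gamma$. Given $x_1,\ldots,x_\ell$ with
$\dim S_\ell\geq3\ell/2$, the probability of this containment is at most $q^{-(n-k)\ell/2}$.
For the last claim, a nonzero $K$-linear map has rank at least $k$.
\end{proof}

\begin{lemma}
\label{lem:elation}
Every $W\in\cG$ is disjoint from at least $s/2$ members of $\dD$. If $A$ is one of them,
then some $K$-hyperplane $H\supset A$ is disjoint from $W$. Moreover, $G$ has a subgroup of
order $Q$ under which the images of $W$ form a class of $(A,A+W)$.
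\end{lemma}
\begin{proof}
The space $W$ meets at most $\theta$ members of $\dD$. Each of its $\theta<Q$ points lies in at
most a fraction $1/Q$ of the $K$-hyperplanes through $A$, which gives $H$. Let $\varphi:V\to K$ be
$K$-linear with kernel $H$, and take the elations $v\mapsto v+\varphi(v)a$, $a\in A$.
\end{proof}

We will use the following standard form of Chernoff's bound~\cite{Fre}. Suppose that
random variables with values in $[0,b]$ are revealed in turn. If the sum of their conditional
expectations is always at most $M$, then their sum exceeds $2M$ with probability at most
$e^{-M/(8b)}$. If it is always at least $M$, then their sum is below $M/2$ with probability at most
$e^{-M/(8b)}$. We will always have $M/b\geq q^{k^2}/Q^{O(1)}$, so we can take a union bound over
$q^{O(k^2)}$ events.

\section{A construction for unions of free orbits}
\label{sec:free}

A \emph{cell} is a pair $(A,B)$ with $A\in\dD$, $A\subset B$, and $\dim B=2k$. Its \emph{members} are the
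$q^{k^2}$ complements of $A$ in $B$. Let $\mu$ and $\nu$ be the uniform probability measures on $\cG$
and on the set of cells.

\begin{lemma}
\label{lem:expand}
Let $\cX\subseteq\cG$, and let $\cY$ be a set of cells.
\begin{enumerate}
\item If no cell of $\cY$ has a member in $\cX$, then $\mu(\cX)\nu(\cY)\leq4/Q$.
\item If each cell of $\cY$ has at least a tenth of its members in $\cX$, then
$\mu(\cX)\geq\min\{1/40,\,Q\nu(\cY)/1600\}$.
\item If each $W\in\cX$ has at least half of its cells in $\cY$, then
$\nu(\cY)\geq\min\{1/40,\,Q\mu(\cX)/1600\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x\in\Hom(\F_q^k,V)$ and $A\in\dD$ uniformly. Let $f(x)$ indicate that $\im x\in\cX$, and let
$g(A,x)$ indicate that $(A,A+\im x)\in\cY$. The function $g(A,\cdot)$ is constant on the cosets of
$\Hom(\F_q^k,A)$. A nontrivial additive character of $\Hom(\F_q^k,V)$ is trivial on $\Hom(\F_q^k,A)$ only for those $A$ which lie
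in a certain proper $K$-subspace, and so for at most a fraction $1/Q$ of them. Parseval's identity and the
Cauchy--Schwarz inequality give
$$|\mathbb{E}fg-\mathbb{E}f\,\mathbb{E}g|\leq(\mathbb{E}f\,\mathbb{E}g/Q)^{1/2}.$$
With probability at least $1/2$, the map $x$ is injective modulo $A$. In that case $\im x$ is a uniform member
of a uniform cell. Hence $\mathbb{E}f\geq\mu(\cX)/2$ and $\mathbb{E}g\geq\nu(\cY)/2$, which proves the
first part. It also follows that the fraction of all incidences which join $\cX$ to $\cY$ is at most
$$2\mu(\cX)\nu(\cY)+2\bigl(\mu(\cX)\nu(\cY)/Q\bigr)^{1/2}.$$
This fraction is at least $\nu(\cY)/10$ in the second part. It is at least $\mu(\cX)/4$ in the
third part, by Lemma~\ref{lem:elation}. Both claims follow.
\end{proof}

\begin{theorem}
\label{thm:free}
Let $\cW$ be a union of $st$ free orbits, where $t$ is an integer. Let a $G$-invariant set of cells,
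called good, be given. Suppose that $\cG\setminus\cW$ and the set of cells which are not good are sparse.
Suppose also that at least half of the cells of each $W\in\cW$ are good, and that each good cell
has at least two thirds of its members in $\cW$. Then $\cW$ is resolvable.
\end{theorem}
\begin{proof}
Let $r=(s-1)/Q$. A \emph{frame} consists of a space $A\in\dD$, a spread $B_0/A,\ldots,B_{r-1}/A$ of
$V/A$, and a spread of $B_0$ with respect to which $A$ is scattered. We call the last spread the \emph{core},
and we call the cells $(A,B_j)$, $j\geq1$, the \emph{slots}. The core together with one class of each slot is a
spread of $V$.

\medskip\noindent
{\bf Step 1: Random frames.}
Fix a frame, and apply a uniform element of $\GL(V)$ conditioned to map $A$ into $\dD$.
Each slot of the resulting frame is a uniform cell. We need three more facts.

(a) A core member $X$ takes each value with probability at most $4/|\cG|$, and so it lies in a
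given orbit with probability at most $4/(st)$. Indeed, $(A,X)$ is uniform either among the disjoint
pairs or among the pairs which meet in a point. There are at least $s|\cG|/4$ pairs of the first
kind, and each $k$-space is in at most $s$ of them. There are at least
$s\theta{n-1\brack k-1}_q/4=\theta|\cG|/4$ pairs of the second kind, and each $k$-space is in at most
$\theta$ of them.

(b) Given $A$ and $X$, another core member $X'$ lies in any given orbit with negligible
probability. To see this, let $A'$ be a complement of $A\cap X$ in $A$. Then $X'\cap(A'\oplus X)$ is the
graph of a map $A'\to X$ of rank at least $k-2$. By applying $\GL(A')$ we see that $X'$ has at least
$|\GL_{k-2}(q)|$ equally likely values.

(c) Given the value of one slot, the probability of a $G$-invariant event concerning the core,
or concerning one other slot, grows by a factor of at most 4. Indeed, given $A$ and the core
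(or the other slot), the space $B_j/A$ is uniform among the $k$-spaces of $V/A$ which are disjoint from a fixed
one, and Lemma~\ref{lem:count} applies.

A frame is \emph{clean} if its slots are good and its core members lie in distinct orbits of $\cW$.
By (a) and (b), this fails with negligible probability. Two frames \emph{conflict} if their cores meet a
common orbit. By (a), a random frame conflicts with a given one with probability at most
$4(Q+1)^2/(st)\leq8/t$.

\medskip\noindent
{\bf Step 2: Choosing $t$ frames.}
Take $\Lambda t$ independent random frames, where $\Lambda$ is a large absolute constant. Call the first
$\lfloor t/100\rfloor$ of them \emph{early}, and keep an early frame if it is clean and conflicts with no
previous frame. By (c), given the previous frames and any good value of one of its slots, an early
frame is kept with probability at least $1/2$.

There are at most $4sq^{k(n-2k)}$ cells, so $t\nu(\cO)\geq q^{k^2}/Q^{O(1)}$ for every orbit $\cO$ of cells.
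By (a), a given $k$-space lies in an orbit met by one of the cores with probability $O(1/Q)$.
By Chernoff's bound, the following statements hold with probability $1-o(1)$.
\begin{itemize}
\item The orbits met by the cores contain at most a tenth of the members of each cell.
\item The frames have at most $2\Lambda t(r-1)\nu(\cO)$ slots in each orbit $\cO$ of cells.
\item The kept frames have at least $t(r-1)\nu(\cO)/500$ slots in each orbit $\cO$ of good cells.
\item At least $\Lambda t/2$ of the later frames are clean and conflict with no early frame.
\end{itemize}

The graph of conflicts has at most $4\Lambda^2t$ edges in expectation. By (a), three cores meet a
common orbit with probability at most $16(Q+1)^3/(st)^2=o(t^{-2})$. In any other triangle, the third
frame conflicts with the first two through different core members. By (a) and (b), this also has
probability $o(t^{-2})$. So we can assume in addition that there are at most $16\Lambda^2t$ edges and at most
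$t$ triangles.

From the later frames described above, delete one frame of each triangle. What remains is a
triangle-free graph with at least $\Lambda t/4$ vertices and average degree at most $128\Lambda$.
Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} proved that a triangle-free graph with $N$ vertices and average
degree at most $d$, where $d\geq2$, has an independent set of size $\Omega(N\log d/d)$. For large $\Lambda$ this gives $t$
independent frames. Add enough of them to the kept frames to obtain exactly $t$ clean frames with no conflicts.

\medskip\noindent
{\bf Step 3: Filling the slots.}
Remove the orbits of the chosen core members from $\cW$, and call the remainder $\cW'$. It consists of
$t(s-Q-1)=t(r-1)Q$ orbits, and it contains at least half of the members of each good cell. We claim that
these orbits can be distributed among the $t(r-1)$ slots so that each slot receives $Q$ orbits, each of which
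contains a member of that slot.

For a $G$-invariant set $\cY$ of good cells, let $\pi(\cY)$ be $Q|\bar G|/|\cG|$ times the number of slots
in $\cY$. By Step 2, $\pi(\cY)/\nu(\cY)$ lies between two positive constants. The total mass of $\pi$ is
$\mu(\cW')$. By Hall's theorem it suffices to show that
\begin{equation}
\label{eq:hall}
\mu(\cX)+\pi(\cY)\leq\mu(\cW')
\end{equation}
whenever $\cX\subseteq\cW'$ is $G$-invariant and no cell of $\cY$ has a member in $\cX$.
By Lemma~\ref{lem:expand}, one of $\mu(\cX)$ and $\nu(\cY)$ is at most $2Q^{-1/2}$. In the first case,
the third part of that lemma shows that the good cells which meet $\cX$ have $\pi$-mass at least $\mu(\cX)$.
In the second case, its second part shows that the members of $\cW'$ in cells of $\cY$ have $\mu$-mass
at least $\pi(\cY)$. In both cases (\ref{eq:hall}) follows.

Consider a slot $c$. By Lemma~\ref{lem:elation}, each orbit given to $c$ contains a class of $c$ which is
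an orbit of a subgroup. Since the orbit is free, the images of this class under $\bar G$ partition it.
The $Q$ orbits thus give $|\bar G|$ classes, which are evenly distributed over the cells in the orbit of $c$.
Label them by the elements $g\in\bar G$, so that the class labelled $g$ is a class of $gc$.
For each frame and each $g$, take the image of the core under $g$ and the classes labelled $g$ of its
slots. These spreads partition $\cW$.
\end{proof}

\section{A signed construction for the remaining orbits}
\label{sec:signed}

We identify a family of $k$-spaces with the sum of its members in $\Z^{\cG}$. For a vector $x=\sum x_WW$ let
$\|x\|=\sum|x_W|$. The \emph{degree} of $x$ at a point $P$ is $\sum_{W\supset P}x_W$. We call $x$
\emph{balanced} if all its degrees are zero, in which case also $\sum x_W=0$. If $H$ has codimension $k$, then a
\emph{trade with vertex $H$} is the difference of two classes of $(H,V)$. Trades are balanced.

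In Section~\ref{sec:absorb} we will need vertices which are well distributed. Let $U$ be a random subspace
of fixed dimension at least $2k$, and let $R\subset U$ be a random subspace of dimension at most $k$. We say that $U$ is
\emph{flat over $R$} if, given $R$, the distribution of $U$ is at most a polynomial multiple of the uniform
distribution on the subspaces of its dimension which contain $R$. We call $U$ \emph{flat} if there is such an~$R$.

Write $x\approx y$ if $x-y$ is a sum of polynomially many random trades with flat vertices. The trades are
random, but the equality must hold for every outcome. Polynomially many such relations can be added,
even when they are chosen at random, and $\GL(V)$ preserves them.

\begin{lemma}
\label{lem:basic}
If $\dim A=k$ and $\cC,\cC'$ are classes of $(A,B)$, then $\cC\approx\cC'$. If $\dS,\dS'$ are
Desarguesian spreads of the same subspace $U$, then $\dS\approx\dS'$.
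\end{lemma}
\begin{proof}
Choose $H$ of codimension $k$ uniformly subject to $H\cap B=A$. It is flat over $A$. Take a spread of
$V/A$ which contains $B/A$ and a spread of $H/A$. For each of its other members $B'/A$, add the same class of
$(A,B')$ to $\cC$ and to $\cC'$. This shows that $\cC-\cC'$ is a trade with vertex $H$.

Every element of $\GL(U)$ is a product of at most $n^2$ invertible maps $\gamma$ with $\rank(\gamma-1)=1$. So we may
assume that $\dS'=\gamma\dS$ for one such map. Let $A\in\dS$ contain $\im(\gamma-1)$. The spread $\dS$ consists
of $A$ and classes of pairs $(A,B)$, and $\gamma$ fixes $A$ and each $B$. Now apply the first claim.
\end{proof}

\begin{lemma}
\label{lem:scalar}
Let $B$ be a $2k$-dimensional subspace with any $K$-structure, and let $\dS$ be the corresponding spread of $B$.
For every $k$-space $X\subset B$,
$$\sum_{\lambda\in K^*}\lambda X\approx\sum_{A\in\dS}(|X\cap A|-1)A.$$
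\end{lemma}
\begin{proof}
Take $R\in\dS$ disjoint from $X$, and choose $H$ of codimension $k$ uniformly subject to $H\cap B=R$.
Extend the $K$-structure of $B$ to $V$, with coordinates in which $B$ is spanned by the first two axes and $H$ is
given by $x_1=0$. For a $k$-space $Y$ let $\kappa(Y)=\sum_A(|Y\cap A|-1)A$, where $A$ runs over the spread of this structure.
The linear extension of $\kappa$ vanishes on balanced vectors.

Suppose that $Y$ is scattered and disjoint from $H$. The spaces $\lambda Y$, $\lambda\in K^*/\F_q^*$, partition the
union of those $A$ which meet $Y$. Exchanging these two families is a trade with vertex $H$, so
$\sum_\lambda\lambda Y-\kappa(Y)$ is $q-1$ times such a trade.

Write $X=\{(x,\varphi(x),0,\ldots,0):x\in K\}$. For $a\in K$ let
$$Y_a=\{(x,\varphi(x),ax^q,0,\ldots,0)\},\qquad Y'_a=\{(x,\varphi(x),x^q+ax,0,\ldots,0)\}.$$
The families $\{Y_a\}$ and $\{Y'_a\}$ are classes of $(A,A+X)$, where $A$ is the third axis. All their members
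other than $Y_0=X$ are scattered and disjoint from $H$. By Lemma~\ref{lem:basic}, $X$ can be replaced by
$\sum_aY'_a-\sum_{a\neq0}Y_a$, and this does not change the value of $\kappa$. Summing over the scalars proves the claim.
\end{proof}

The next two lemmas show that a balanced vector is a sum of trades after multiplication by a bounded power of $Q$.
In their proofs all denominators divide $Q^{O(1)}$.

\begin{lemma}
\label{lem:local}
Let $H$ have codimension $k$, and let $x\in\Z^{\cG}$ be balanced, of polynomial norm, and supported on
complements of $H$. Then $Q^cx$ is a sum of polynomially many trades with vertex $H$, for some $c=O(1)$.
\end{lemma}
\begin{proof}
Write $x\sim y$ if the conclusion holds for $x-y$. Regard $H$ as a field which contains $K$, and identify
$V/H$ with $K$. The $H$-vector space $\Hom(V/H,H)$ acts on the complements of $H$ by $W\mapsto(1+\varphi)W$,
and it maps trades to trades. Let $e_\varphi$ denote averaging over the subgroup $H\varphi$. If $\varphi$ is
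injective, then $|H|e_\varphi W$ is a class. So there is a vector $b$ such that $e_\varphi W\sim b$ for all $W$
and all injective $\varphi$. The same holds for the average over a two-dimensional $H$-subspace which
contains an injective map.

Consider the $H$-span of the maps $z\mapsto z$ and $z\mapsto z^q$. For each point $P$ of $V/H$, exactly one of its
$|H|+1$ one-dimensional subspaces, say $H\varphi_P$, has kernel $P$. The others are spanned by injective maps. The
sum of the $|H|+1$ averaging operators is the identity plus $|H|$ times the average over the whole span. Therefore
\begin{equation}
\label{eq:plane}
W\sim\sum_Pe_{\varphi_P}W-(\theta-1)b.
\end{equation}

Fix $P$. Compose the above maps with any $\gamma\in\GL(V/H)$ which fixes $P$. This gives a second version of
(\ref{eq:plane}), with maps $\varphi'_{P'}$, where $\varphi'_P=\varphi_P\gamma$. Apply $e_{\varphi_P}$ to it.
If $P'\neq P$, then $\varphi_P$ and $\varphi'_{P'}$ have no common kernel. Each point is then killed by only one
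one-dimensional subspace of their span. As $\theta<|H|$, the span contains an injective map. We conclude that
$$e_{\varphi_P}W\sim e_{\varphi_P}e_{\varphi_P\gamma}W.$$
So, up to $\sim$, the left side does not change when $W$ is moved by $H\varphi_P\gamma$. The maps $\varphi_P\gamma$
span the $(k-1)$-dimensional $H$-space of all maps which vanish on $P$. Hence, up to $\sim$, the vector $e_{\varphi_P}W$
depends only on the point of $W$ which lies over $P$. Now substitute (\ref{eq:plane}) into $x$.
\end{proof}

\begin{lemma}
\label{lem:global}
There is an integer $c=O(1)$ such that, for every balanced $y\in\Z^{\cG}$, the vector $Q^cy$ is a sum of $\|y\|$
vectors which are $\approx0$.
\end{lemma}
\begin{proof}
Now write $x\sim x'$ if $Q^c(x-x')\approx0$ for some $c=O(1)$. It suffices to find vectors $h_0$ and $h(P)$ such that
$W\sim h_0+\sum_{P\subset W}h(P)$ for every $W\in\cG$.

Let $u,u'\in V$ be linearly independent. Choose disjoint $k$-spaces $W\ni u$ and $R\ni u'-u$, a field structure
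on $R$, and linear maps $\psi,\sigma:W\to R$ with $\ker\psi=\Span{u}$ and $\sigma(u)=u'-u$. The vector
$$Q^{-1}\sum_{\lambda\in R}\bigl((1+\lambda\psi)W-(1+\sigma+\lambda\psi)W\bigr)$$
has degree $1$ at $\Span{u}$, degree $-1$ at $\Span{u'}$, and degree $0$ elsewhere. Call it a \emph{link} from $u$ to
$u'$. If $H\supset R$ is a complement of $W$, then the link is supported on complements of $H$.

Given two links from $u$ to $u'$, choose such spaces $H$ and $H'$ for them uniformly at random. Both are flat.
Since $m\geq3$, the space $H\cap H'$ contains a $k$-space through $u'-u$. Also, $H$ and $H'$ have a common complement
through $u$. So there is a third link which is supported on complements of both. Two applications of
Lemma~\ref{lem:local} show that the given links are equivalent. Fix one link $\delta(u,u')$ for each pair.

If $u,u',z$ are independent, choose $H$ uniformly among the spaces of codimension $k$ which contain $u-u'$ and $u-z$ but
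not $u$. All three pairs have links supported on complements of $H$. Hence
$$\delta(u,u')\sim\delta(u,z)-\delta(u',z).$$
Fix $u_0\neq0$. For $u\neq0$ choose $u_1\notin\Span{u,u_0}$, and let $h(u)=\delta(u,u_1)+\delta(u_1,u_0)$. By taking $z$
outside the span of all the vectors involved, we get $\delta(u,u')\sim h(u)-h(u')$.

Let $I$ be the set of vectors of $\F_q^k$ whose first nonzero entry is 1. For an injective map $v:\F_q^k\to V$ let
$F(v)=\im v-\sum_{x\in I}h(vx)$. If $v$ and $v'$ have disjoint images, choose a uniform complement $H$ of $\im v$
which contains $\im(v-v')$. Lemma~\ref{lem:local} gives $\im v-\im v'\sim\sum_{x\in I}\delta(vx,v'x)$, and so
$F(v)\sim F(v')$. By passing through a third map, this holds for all $v$ and $v'$.
Finally, replace $v$ by $v\circ\mathrm{diag}(1,\ldots,1,\lambda)$, where $\lambda\in\F_q^*$. The diagonal map permutes the vectors of $I$
other than the last unit vector, so $h(\lambda u)\sim h(u)$ for every $u$. Thus $h$ is a function of points up to $\sim$,
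and we can take $h_0=F(v)$.
\end{proof}

It remains to work modulo a power of $p$. For $W\in\cG$, call a $K$-subspace $U$ \emph{heavy} if
$\dim(W\cap U)\geq2^{u-m}k$, where $u$ is the dimension of $U$ over $K$. Thus $V$ is heavy and $0$ is not. Let
$$f_W=\sum_C(-1)^{|C|-1},$$
where $C$ runs over the nonempty chains of proper heavy subspaces.

\begin{lemma}
\label{lem:euler}
If $S\leq G$ is a $p$-group which fixes $W$, then $f_W\equiv1\pmod{|S|}$.
\end{lemma}
\begin{proof}
Let $1\neq S'\leq S$, and let $V_0\neq V$ be the space of vectors fixed by $S'$. We claim that if $U$ is heavy and
$S'$-invariant, then $U\cap V_0$ is heavy. If $S'$ acts nontrivially on $U$, take an element $g\neq1$ in the centre of the
induced group, and let $N=g-1$. Since $N$ is nilpotent and nonzero, $U'=\ker N+\im N$ is a proper $K$-subspace of $U$. It is
$S'$-invariant and contains $U\cap V_0$. As $N$ maps $W\cap U$ into itself, $\dim(W\cap U')\geq\frac12\dim(W\cap U)$.
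So $U'$ is heavy, and the claim follows by induction. In particular, $V_0$ is heavy.

On the poset of proper heavy $S'$-invariant subspaces we therefore have the order preserving map $U\mapsto U\cap V_0$,
with $U\supseteq U\cap V_0\subseteq V_0$. A poset with such a map is contractible~\cite[\S1.5]{Qui}. Hence the sum of
$(-1)^{|C|}$ over the chains fixed by $S'$, including the empty chain, is zero. By downward induction on $S'$, the
same holds for the chains whose stabilizer in $S$ is exactly $S'$. All the remaining chains lie in $S$-orbits of size $|S|$.
\end{proof}

\begin{theorem}
\label{thm:signed}
Let $Z\subset\cG$ be sparse and $G$-invariant, and suppose that it contains every orbit which is not free. Then
$d=|Z|/s$ is an integer, and $Z-d\,\dD$ is a sum of at most $q^{-\Omega(k^2)}|\cG|$ vectors which are $\approx0$.
\end{theorem}
\begin{proof}
Since $G$ is transitive on points, $Z$ has degree $d$ at every point. Let $Z^+$ consist of $Z$ and all the $k$-spaces
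which meet some $K$-hyperplane in dimension at least $2^{-m}k/m$. It is sparse by Lemma~\ref{lem:count}. For each
$W\in Z^+$ we record two kinds of relations.

First, let $H$ be a $K$-hyperplane disjoint from $W$. The images of $W$ under the elations in $G$ with axis $H$, together
with $\dD_H$, form a Desarguesian spread. Indeed, this spread is $(1+\psi)\dD$ for a suitable $\psi\in\Hom(V/H,H)$.
By Lemma~\ref{lem:basic}, and by summing over the cosets of the elation group,
\begin{equation}
\label{eq:rel1}
\sum_{g\in G}gW\approx\text{an integer combination of members of }\dD.
\end{equation}

Second, let $U\supset W$ be a $K$-subspace of dimension at least $2k$. Let $\Delta_UW$ be the sum of $W'$ over all pairs
$(J,W')$, where $J$ is a hyperplane of $W$ and $W'$ is a $k$-space with $J\subset W'\subset U$. Choose a new $K$-structure on $U$ whose
spread $\dS$ contains $W$. Its scalars fix $\Delta_UW$, and each $W'$ lies in the span of two members of $\dS$. The degree
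of $\Delta_UW$ is constant on $W$ and on $U\setminus W$. So Lemmas~\ref{lem:scalar} and~\ref{lem:basic} give
\begin{equation}
\label{eq:rel2}
(Q-1)\Delta_UW\approx\alpha W+\beta\,\dS\approx\alpha W+\beta\,\dD_U,
\end{equation}
where the integers $\alpha$ and $\beta$ depend on $\dim U$ but not on $W$.

Let $x_1,\ldots,x_M\approx0$ be the differences between the outer sides of all the relations (\ref{eq:rel1}) and
(\ref{eq:rel2}). Then $M/|\cG|$ is negligible. Let $\Z_{(p)}$ be the ring of fractions with denominators prime to $p$, and let
$\cN$ be the $\Z_{(p)}$-span of the $x_i$ and the members of $\dD$. We will show that $Z\in\cN$.

Fix a complete flag $0=U_0\subset U_1\subset\cdots\subset U_m=V$ of $K$-subspaces. The \emph{type} of $W$ is the vector
$a$ with entries $a_i=\dim(W\cap U_i)-\dim(W\cap U_{i-1})$, and the \emph{height} of this type is $\sum_{i<m}\dim(W\cap U_i)$. Let $X(a)$ be
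the set of $k$-spaces of type $a$. If the height is at least $2^{-m}k$, then $X(a)\subseteq Z^+$, and we claim that $X(a)\in\cN$.

We use downward induction on the height. Let $\ell$ be the last index with $a_\ell>0$. If $\ell=1$, then $X(a)=\{U_1\}$.
Otherwise, obtain $a'$ from $a$ by moving one unit from position $\ell$ to position 1. By induction and (\ref{eq:rel2}),
$\Delta_{U_\ell}X(a')\in\cN$. This vector is invariant under the stabilizer of the flag in $\GL(V)$, so it is an integer
combination of sets $X(b)$. Each such $b$ is obtained from $a'$ by moving at most one unit within the first $\ell$
positions. Hence either $b=a$, or $b$ is higher than $a$. For $W'$ of type $a$, the relevant spaces $J$ are the hyperplanes of $W'$ through
$W'\cap U_{\ell-1}$, and $W$ is spanned by $J$ and a vector of $U_1$. So the coefficient of $X(a)$ is
$$\frac{q^{a_\ell}-1}{q-1}\cdot\frac{q^{k-a_1}-1}{q-1}.$$
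This is a unit of $\Z_{(p)}$, which proves the claim.

For a nonempty chain $C$ of proper $K$-subspaces, the $k$-spaces for which all members of $C$ are heavy form a union of such sets
$X(a)$, for any complete flag which refines $C$. Hence $f=\sum f_WW$ lies in $\cN$. The vector $Z-f$ is $G$-invariant and
supported on $Z^+$. Its coefficient at $W$ is divisible by the $p$-part of the order of the stabilizer of $W$ in $G$. This follows from
Lemma~\ref{lem:euler} if $W\in Z$, and otherwise the $p$-part is 1. So $Z-f\in\cN$ by (\ref{eq:rel1}), and therefore $Z\in\cN$.

By comparing degrees we get $Z-d\,\dD=\sum c_ix_i$ with $c_i\in\Z_{(p)}$. Take $c$ from Lemma~\ref{lem:global}, and choose
integers $0\leq c'_i<Q^c$ with $c'_i\equiv c_i\pmod{Q^c}$. Then
$$Z-d\,\dD=\sum c'_ix_i+Q^cy,$$
where $y$ is integral and balanced, and $\|y\|\leq2|Z|+\sum\|x_i\|$. Lemma~\ref{lem:global} completes the proof.
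\end{proof}

\section{A construction of a parallelism}
\label{sec:absorb}

We will use three kinds of point sets, called \emph{pieces}:
$$[U]=U\setminus\{0\},\qquad [B|W]=B\setminus W,\qquad [B|W,O]=B\setminus(W\cup O).$$
Here $\dim U\geq2k$ is a multiple of $k$, $\dim B=2k$, and $W,O$ are disjoint $k$-spaces in $B$. To \emph{realize} a piece,
take a uniformly random Desarguesian spread of $U$ or $B$ which contains the omitted spaces, and delete these spaces. A random piece
of the first two kinds is \emph{flat} if $U$ or $B$ is flat. A random piece $[B|W,O]$ is \emph{flat} if, given $W$, the space $O$
takes each value with probability at most $Q^{O(1)}/|\cG|$.

We need one more object. Let $\cC$ be a random class of $(H,V)$, where $H$ is flat, and let $\beta:K^{m-1}\to H$ be a uniformly
random $\F_q$-linear bijection. We call $(H,\cC,\beta)$ a \emph{grid}. To realize it, choose a uniformly random $\F_q$-linear bijection
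$\alpha:V/H\to K$, let $\psi_a(v)=\beta(\alpha(v)a)$, and take the spaces
$$(1+\psi_a)W,\qquad W\in\cC,\quad0\neq a\in K^{m-1}.$$
For fixed $a$ these spaces form a class of $(H,V)$, called a \emph{row}. For fixed $W$ and fixed $O=\beta(Ka)$ they
partition $[W+O|W,O]$, and form a \emph{column}.

In a random list of pieces and grids, all the realizations are made independently, given the list. A random family of polynomially
many $k$-spaces is \emph{diffuse} if there is an event $E$ of probability at least $3/4$ with the following two properties. On $E$, the
members lie in distinct orbits. For each $W\in\cG$, the probability that $E$ holds and $W$ is a member is at most $q^{O(k^{5/3})}/|\cG|$.

\begin{lemma}
\label{lem:diffuse}
The realization of polynomially many flat pieces and grids is diffuse.
\end{lemma}
\begin{proof}
Number the members of each realized piece in a random order. By Lemma~\ref{lem:count}, a member of a grid takes each value with
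probability $O(1/|\cG|)$. Now let $X$ be a member of a piece whose span $U$ is flat over $R$. Up to a polynomial factor we may assume
that $U$ is uniform given $R$, and that $X$ is uniform in $U$. Then $j=\dim(X\cap R)$ exceeds $k^{2/3}$ with probability at most
$4q^{-k^{4/3}}$, and we exclude these outcomes from $E$. Given $R$ and $j$, the space $X$ is uniform in a subset of $\cG$ of density at
least $q^{-jn}/16$. This gives the second property.

It remains to show that two given members $X,X'$ lie in the same orbit with negligible probability. It is enough that, given $X$, each
value of $X'$ has negligible probability. This holds if they come from different pieces or grids, by independence. If they come from the same piece of
the first two kinds, then $X'$ is uniform among the $k$-spaces in that piece which are disjoint from $X$. For a piece $[B|W,O]$ we may
assume, up to a polynomial factor, that $O$ is uniform among the $k$-spaces disjoint from $W$. Then, given $W$ and $X$, the space $X'$ is a uniform common
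complement of $W$ and $X$ in $W+X$.

Finally, let $X=(1+\psi_a)W$ and $X'=(1+\psi_b)W'$ belong to the same grid, and condition on $H$ and $\cC$. The space $X$ determines
$\psi_a$, which is independent of $\alpha$. If $b\notin Ka$, then $\psi_b$ is uniform among the injective maps into $H$ whose image is disjoint from
$\im\psi_a$. If $b=\lambda a$ with $\lambda\in K\setminus\F_q$, then $\psi_b=\psi_a\alpha^{-1}\lambda\alpha$, and $\alpha^{-1}\lambda\alpha$
is uniform in a conjugacy class of size at least $q^{k^2/2}/4$. In both cases we are done.

Suppose that $b=\lambda a$ with $\lambda\in\F_q^*$. Then $X'=\tau X$, where $\tau$ acts as $\lambda$ on $H$ and maps each vector of $W$ to the
vector of $W'$ in the same coset of $H$. Since $(\lambda,W')\neq(1,W)$, we have $\rank(\tau-\lambda)=k$. Let $H$ be flat over $R$, and apply
Lemma~\ref{lem:count} to the annihilator of $H$ inside that of $R$. It shows that, except with negligible probability, $H\cap H_0$ has codimension
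at least $k/2$ in $H$ for every $K$-hyperplane $H_0$. If $g\in G$ and $g\neq\lambda$, then $\ker(g-\lambda)$ lies in a $K$-hyperplane, so
$\tau-g$ has rank at least $k/2$ on $H$. Thus Lemma~\ref{lem:fixed} applies to $g^{-1}\tau$ for every $g\in G$. As $X$ is uniform in a set of
density at least $1/16$, the event $\tau X=gX$ has negligible probability.
\end{proof}

For random lists of pieces $\rho$ and $\rho'$, write $\rho\doteq\rho'$ if there is a random list $T$ of polynomially many flat pieces and
grids such that $T+\rho$ and $T+\rho'$ are both resolvable, as multisets, for all realizations. A term with a minus sign stands for a
term on the other side. Such relations can be added. A flat piece which occurs on both sides can be cancelled, by moving it into $T$.

For a $k$-space $W$ in a $2k$-dimensional space $B$, let
$$w_B(W)=[B]-[B|W].$$
A \emph{pencil} at $W$ is a family of spaces $B_j\supset W$ such that the $B_j/W$ form a Desarguesian spread of $V/W$. For each $i$, the pieces
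$[B_i]$ and $[B_j|W]$, $j\neq i$, partition the points of $V$.

\begin{lemma}
\label{lem:transform}
Suppose that $\sum\varepsilon_iW_i\approx0$, where $\varepsilon_i=\pm1$ and the number of terms is polynomial. Then
$\sum\varepsilon_iw_{B_i}(W_i)\doteq0$ for all $2k$-dimensional spaces $B_i\supset W_i$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}
\label{eq:change}
w_B(W)\doteq w_{B'}(W)
\end{equation}
for all $B,B'\supset W$. Choose $B''$ uniformly subject to $B''\cap B=B''\cap B'=W$, and choose a uniform pencil at $W$ through $B$ and $B''$.
By Lemma~\ref{lem:count} and symmetry, its members other than $B$ are flat over $W$. The pieces $[B_j|W]$ with $B_j\neq B,B''$ show that
$[B]+[B''|W]\doteq[B|W]+[B'']$. The same holds for $B'$, and (\ref{eq:change}) follows by cancellation.

Next, let $(H,\cC,\beta)$ be a grid, and let $O$ run over the spread $\{\beta(Ka)\}$ of $H$. For each $W\in\cC$ the spaces $W+O$ form a pencil
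at $W$, and each of them is flat over $W$. For each pair $(W,O)$ let $B=W+O$, and fix a Desarguesian spread $\dS$ of $B$ through $W$ and $O$.
Choose a uniform $k$-space $O'$ disjoint from $B$. Then choose a uniform pencil at $O'$ which contains $X+O'$ for all $X\in\dS$. Consider the pieces
$$[W+O'|O'],\qquad[X+O'|X,O']\ \ (X\in\dS\setminus\{W,O\}),\qquad[B_j|O'],$$
where $B_j$ runs over the remaining members of the pencil. All these pieces are flat; each $B_j$ is uniform among the $2k$-dimensional spaces disjoint from $B$.
They can be completed to a partition of the points of $V$ in two ways:
$$\text{by}\quad[B|W,O]+[O+O'],\qquad\text{or by}\quad[B|W]+[O+O'|O].$$
Let $T$ consist of the grid and of these pieces for all pairs $(W,O)$. We can use the columns of the grid in the first completions. Alternatively, we can use the second completions, and complete each
row of the grid by a copy of $[H]$. Hence
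$$(Q^{m-1}-1)[H]+\sum_{W,O}[W+O|W]\doteq\sum_{W,O}w_{O+O'}(O).$$
Fix one value $O_1$ of $O$. For each $W$, the pencil at $W$ gives $0\doteq[W+O_1]+\sum_{O\neq O_1}[W+O|W]$. By adding these relations and cancelling we obtain
$$\sum_{W\in\cC}w_{W+O_1}(W)\doteq(Q^{m-1}-1)[H]-\sum_{W,O}w_{O+O'}(O).$$
For a trade $\cC-\cC'$ with flat vertex $H$, use the same $\beta$ for both classes. Since $|\cC|=|\cC'|$, the two right sides are equivalent by
(\ref{eq:change}). So
$$\sum_{W\in\cC}w_{W+O_1}(W)\doteq\sum_{W\in\cC'}w_{W+O_1}(W).$$
Now write $\sum\varepsilon_iW_i$ as a sum of such trades, and add the corresponding relations. In the difference between the two expressions, the
$k$-spaces cancel in pairs. Apply (\ref{eq:change}) to each pair.
\end{proof}

\begin{theorem}
\label{thm:absorb}
Let $Z$ be as in Theorem~\ref{thm:signed}. There is a sparse set $T\subset\cG\setminus Z$, whose members lie in distinct orbits, such that $T$ and
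$T\cup Z$ are both resolvable. Moreover, the orbits which meet $T$ contain at most a tenth of the members of each cell.
\end{theorem}
\begin{proof}
We build $T$ in at most $q^{-\Omega(k^2)}|\cG|$ steps. In each step we add a random family which, given the previous steps, is diffuse by
Lemma~\ref{lem:diffuse}. We condition it on its event $E$, and on avoiding $Z$ and all the orbits met before. The forbidden set is sparse, so the
condition has probability at least $1/2$. Hence each step uses a given $k$-space with probability at most $q^{O(k^{5/3})}/|\cG|$. Whatever the steps
are, Chernoff's bound now shows that the statement about cells holds with positive probability.

First realize $d=|Z|/s$ copies of $[V]$, and let $Z'$ be the union of these spreads. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:signed},
$$x_1+\cdots+x_M-Z+Z'=0,$$
where $x_i\approx0$ and $M/|\cG|$ is negligible. Expand the left side into terms $\pm W$, and pair each term $+W$ with a term $-W$. For each pair,
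choose a uniform $2k$-dimensional space $B\supset W$ and realize $[B]$ and $[B|W]$. We consider two states. In the first state $[B]$ is given to the positive
term and $[B|W]$ to the negative term. In the second state they are exchanged.

For each $i$, add the realized list which Lemma~\ref{lem:transform} provides for $x_i$. Together with the pieces given to the terms of $x_i$, it is resolvable in
both states. For each $W\in Z\cup Z'$, choose a uniform pencil at $W$ through its space $B$, and add the realized pieces $[B_j|W]$, $B_j\neq B$. They form a spread
with $[B]$, and they also form a spread with $[B|W]$ and $W$.

Let $T_0$ be the set of all the $k$-spaces added after $Z'$. The first state shows that $T_0\cup Z$ is resolvable, and the second state shows that
$T_0\cup Z'$ is resolvable. Since $Z'$ is resolvable, $T=T_0\cup Z'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
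Let $Z_0$ be the union of the orbits which are not free, and start with $Z=Z_0$. Call a cell \emph{bad} if at least a tenth of its members lie in $Z$. As long as
there is an orbit outside $Z$ whose members have at least half of their cells bad, add it to $Z$. While $\mu(Z)<1/40$, Lemma~\ref{lem:expand} shows that the bad cells
have density at most $1600\mu(Z)/Q$, and that
$$\mu(Z\setminus Z_0)\leq1600^2\mu(Z)/Q^2\leq\mu(Z)/2.$$
One orbit has negligible density, so $\mu(Z)\leq2\mu(Z_0)$ throughout. By Lemma~\ref{lem:fixed}, both $Z$ and the set of bad cells are sparse when the process stops.
Declare the other cells to be good. Then add fewer than $s$ further orbits to $Z$, so that the number of orbits outside $Z$ is divisible by $s$.

Take $T$ from Theorem~\ref{thm:absorb}, and let $\cW$ be the complement of $Z\cup GT$. Since $T$ is resolvable, $s$ divides $|T|$, and so $s$ divides the number of
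orbits in $\cW$. Each good cell has at least two thirds of its members in $\cW$, and at least half of the cells of each $W\in\cW$ are good. By Theorem~\ref{thm:free},
$\cW$ is resolvable. Thus $\cG$ is the disjoint union of the resolvable sets $\cW$, $T\cup Z$, and $gT$ for $1\neq g\in\bar G$. This gives a parallelism in
$\cG_q(mk,k)$, that is, a $(k-1)$-parallelism in PG($mk-1,q$).
\end{proof}

We return to projective dimensions for the two corollaries.

\begin{cor}
If $n+1=m(k+1)$, $m\geq3$, and $k\geq k_0(m)$, then the maximum number of pairwise disjoint $k$-spreads in PG($n,q$) is ${n\brack k}_q$.
\end{cor}

\begin{cor}
Let $U$ be an $n_2$-subspace of PG($n_1,q$), where $n_2\geq k$, $n_1-n_2=m(k+1)$, $m\geq3$, and $k\geq k_0(m)$. The $k$-subspaces which are disjoint from $U$ can be
partitioned into sets, each of which partitions the points outside $U$.
\end{cor}
\begin{proof}
Take a parallelism in the quotient by $U$. For each member $B/U$, partition the complements of $U$ in $B$ into classes as in Section~\ref{sec:prelim}, and number
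the classes. For each spread of the quotient and each $i$, take the union of the $i$-th classes of its members.
\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusion}

We have shown that PG($m(k+1)-1,q$) has a $k$-parallelism for every $m\geq3$, every $q$, and all $k$ which are large in terms of $m$. The assumption $m\geq3$ is used in all
three constructions. For example, when $m=2$ a frame has no slots, so nothing is left for Hall's theorem to adjust. We close with some problems.

\begin{enumerate}
\item Give an explicit construction for the parallelisms of Theorem~\ref{thm:main}.
\item Decide whether PG($3k+2,q$) has a $k$-parallelism for every $k$ and $q$.
\item Find an infinite family of $k$-parallelisms, $k>1$, in which all the spreads are Desarguesian.
\item Decide whether PG($2k+1,q$) has a $k$-parallelism for all large $k$.
\end{enumerate}

\begin{thebibliography}{99}
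\bibitem{Fre} D. Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.} 1 (1973), 910--925.
\end{thebibliography}

\end{document}
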